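\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fre}{\mathfrak{e}}
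\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Xs}{X^{\mathrm{s}}}

\title{Heisenberg actions and 2-descent for plane quartic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be the Jacobian of a pointed smooth plane quartic over a field $k$ of characteristic 0. Thorne represented the classes in $J(k)/2J(k)$ by rational orbits attached to an involution of $E_6$ or $E_7$. We give a short proof of his theorem, by showing that an orbit is determined by the action of its stabilizer on $\bbP^7$, and that this action can be prescribed. We also show that the injectivity asserted in the theorem requires a condition on the automorphisms of the pointed curve, and we find the exact condition.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\paragraph*{Motivation.} To study the groups $J(k)/2J(k)$ in a family of Jacobians, one would like to represent their elements by orbits of a single group on a single variety. Bhargava and Gross \cite{BG13} used such a description for hyperelliptic curves with a rational Weierstrass point, and Thorne \cite{Tho16} found one for plane quartics with a rational point. His proof builds a new exceptional Lie algebra for each point of $J(k)$, and then identifies it with a standard one. Our purpose is to find the orbits directly inside the standard group.

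\paragraph*{Description of main results.} Let $k$ be a field of characteristic 0, let $C \subset \bbP^2_k$ be a smooth quartic, and let $\ell$ be its tangent line at a point $P \in C(k)$. There are four cases, listed below with $P, Q, R$ distinct. The last three columns fix notation for the whole paper.
\[
\begin{array}{c|c|ccc}
\text{Case} & \ell \cdot C & n & \bbG & X \\ \hline
E_7 & 2P+Q+R & 7 & \bbG_m & Y \\
\fre_7 & 3P+Q & 7 & \bbG_a & V \\
E_6 & 2P+2Q & 6 & \bbG_m & Y \\
\fre_6 & 4P & 6 & \bbG_a & V
\end{array}
\]
A \emph{marked curve} $x$ is a pair $(C,P)$ in cases $E_7$ and $E_6$. In cases $\fre_7$ and $\fre_6$ it is a tuple $(C,P,t)$ with $0 \neq t \in T_PC$. We write $J_x$ for the Jacobian of $C$, and $\cS(k)$ for the set of isomorphism classes of marked curves over $k$ in the given case.

Let $H$ be the split adjoint group of type $E_n$ over $k$, and let $\theta$ be a split stable involution of $H$. This means that $\theta$ acts by inversion on some maximal torus over the algebraic closure, and that $G = (H^\theta)^\circ$ is split. The group $G$ acts by conjugation on $V = \frh^{d\theta=-1}$, and on the component $Y$ of $\{h \in H : \theta(h) = h^{-1}\}$ containing $1$. Let $\Xs \subset X$ be the locus of stable points, that is, those with closed orbit and finite stabilizer.

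\begin{introtheorem}[Theorem \ref{thm_base}]\label{thm_one}
In each of the four cases there is a canonical injection $\cS(k) \to G(k) \backslash \Xs(k)$. It is a bijection when $k$ is separably closed.
\end{introtheorem}

Write $X_x$ for the geometric orbit which contains the image of $x$.

\begin{introtheorem}[Theorem \ref{thm_descent}]\label{thm_two}
For every marked curve $x$ over $k$ there is a canonical map
\[ \eta_x : J_x(k)/2J_x(k) \to G(k) \backslash X_x(k), \]
compatible with extension of $k$, which sends $0$ to the orbit of Theorem \ref{thm_one}. Its non-empty fibres are the orbits of $\Aut_k(x)$. Thus $\eta_x$ is injective whenever $\Aut_k(x)$ acts trivially on $J_x(k)/2J_x(k)$. This holds for every $x$ in cases $\fre_7$ and $\fre_6$, and for general $x$ in cases $E_7$ and $E_6$.
\end{introtheorem}

These are Theorems 1 and 2 of \cite{Tho16}, with one necessary correction. Injectivity is asserted there for every $x$. However, in cases $E_7$ and $E_6$ a special pair $(C,P)$ can have an automorphism of order 2 or 3, and \S\ref{sec_example} gives examples in which the source of $\eta_x$ then has more elements than the target. In general, an injection compatible with isomorphisms of marked curves can exist only if $\Aut_k(x)$ acts trivially on the source. Theorem \ref{thm_two} therefore provides a canonical injection whenever there can be one.

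\paragraph*{Methods.} The simply connected cover of $G$ is $\SL_8$ or $\Sp_8$, so $G$ acts on $\bbP^7$. Suppose for simplicity that $x$ has no automorphisms. Then the stabilizer of a point $v \in X_x$ is $J_x[2]$, and so $v$ determines an action of $J_x[2]$ on $\bbP^7$. Invariance under the Weyl group forces the commutator pairing of this action to be the Weil pairing.

By the Stone--von Neumann theorem, the actions with this property form one geometric orbit of $\PGL_8$, whose stabilizer is again $J_x[2]$. We thus have a map between two homogeneous spaces which is bijective on stabilizers. Hilbert's Theorem 90 shows that it is bijective on rational orbits. It only remains to supply actions defined over $k$, and each point of $J_x(k)$ gives one, on the linear system of a translate of $2\Theta$.

\paragraph*{Other remarks.} The idea of using the theta groups of these translates, and their rational 8-dimensional representations, is Thorne's. He refines each theta group by a quadratic form, applies a construction of Lurie \cite{Lur01}, and extends that construction to involutions and representations. He then proves that the resulting group is split, and that split stable involutions are conjugate over $k$. None of these steps is needed here; \S\ref{sec_orbits} takes their place.

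Kaletha's appendix to \cite{Tho16}, following a suggestion of Thorne, recovers the Heisenberg group and its representation from the simply connected cover of $G$. We use this picture to \emph{define} the orbits. Only the commutator pairing over the algebraic closure is then needed, and we compute it independently in Lemma \ref{lem_commutator}.

The closest later work is Laga's. In case $\fre_6$, he compares the stabilizer in $\Sp_8$ with the theta group by means of an \'etale fundamental group \cite{Lag20}. In \cite{Lag22} he treats the linear representations of all simply laced types, using compactified Jacobians and results on the Grothendieck--Serre conjecture. These papers also relate the trivial class to the Kostant section, which we do not discuss. They do not cover cases $E_7$ and $E_6$.

For elliptic curves, the interpretation of descent by theta groups and maps to $\PGL_m$ is developed in \cite[\S\S 1--2]{CFOSS}. Heisenberg symmetry in representations such as $\wedge^4 \bbC^8$ appears in \cite{GSW13}, and \cite{RS17} relates the rational orbits in $\wedge^3 k^9$ to 3-coverings in $\bbP^8$. Twisting orbits by cocycles is standard \cite{BG14}. Finally, the geometry at the start of \S\ref{sec_quartics} is due to Looijenga \cite{Loo93} or is classical \cite[Ch.~IX, \S 1]{DO88}. It is also used in \cite{Tho16}; we prove it here in order to keep track of automorphisms.

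\paragraph*{Organization of this paper.} Section \ref{sec_background} collects the standard facts that we use. Section \ref{sec_orbits} contains the main argument, which does not involve curves. Section \ref{sec_quartics} applies it to quartics, and ends with the counterexamples.

\paragraph*{Notation.} We fix a separable closure $k^s$ of $k$, and put $\Gamma_k = \Gal(k^s/k)$. Points, tori and divisor classes are taken over $k^s$ unless we say otherwise. If $\Gamma_k$ acts on a set $\cF$, then $\cF(k)$ denotes the set of fixed points. We write $\frg, \frh$ for the Lie algebras of $G, H$, and $\widetilde G, \widetilde H$ for their simply connected covers.

\section{Background}\label{sec_background}

\subsection{Root lattices}

Let $\Lambda$ be a root lattice of type $E_n$, with roots of norm 2 and Weyl group $W$. The roots form one $W$-orbit, and each has odd inner product with some other root. The group $\Lambda^\vee/\Lambda$ is cyclic of order $9-n$; we call a choice of generator an \emph{orientation}. The isometry group of $\Lambda$ is $\pm W$, and $W$ acts trivially on $\Lambda^\vee/\Lambda$. The element $-1$ lies in $W$ if $n = 7$, and reverses the orientation if $n = 6$. Hence $W$ is the group of oriented isometries.

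We put $N_\Lambda = \Lambda/(\Lambda \cap 2\Lambda^\vee)$. For both values of $n$ this is a 6-dimensional $\bbF_2$-vector space, on which the inner product induces a symplectic form.

\begin{definition}
A \emph{period} is a pair $(\Lambda,\chi)$, where $\Lambda$ is an oriented root lattice of type $E_n$ and $\chi : \Lambda \to \bbG(k^s)$ is a homomorphism whose kernel contains no root. An isomorphism of periods is an oriented isometry compatible with the maps $\chi$. A \emph{period over $k$} is a period with a continuous action of $\Gamma_k$ on $\Lambda$, by oriented isometries, for which $\chi$ is equivariant.
\end{definition}

\subsection{Heisenberg actions and descent}

Let $N$ be a 6-dimensional symplectic space over $\bbF_2$. Given a homomorphism $r : N \to \PGL_8(k^s)$, the commutators of lifts to $\GL_8$ define an alternating bilinear pairing $N \times N \to \{\pm 1\}$. We call $r$ a \emph{Heisenberg action} if this pairing is $(-1)^{\langle \cdot,\cdot \rangle}$. Let $\cR$ be the set of Heisenberg actions, on which $\PGL_8$ acts by conjugation. The next lemma is a case of the Stone--von Neumann theorem.

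\begin{lemma}\label{lem_svn}
Any two Heisenberg actions are conjugate under $\PGL_8(k^s)$. A Heisenberg action $r$ is injective, and its stabilizer in $\PGL_8(k^s)$ is $r(N)$.
\end{lemma}
\begin{proof}
Choose a basis $\omega_1,\dots,\omega_6$ of $N$, and lift $r(\omega_i)$ to a matrix $M_i$ with $M_i^2 = 1$. The 64 monomials $M_1^{\epsilon_1}\cdots M_6^{\epsilon_6}$, with $\epsilon_i \in \{0,1\}$, are eigenvectors for the conjugation action of $N$, with distinct characters. They therefore form a basis of the matrix algebra, and $r$ is injective. The multiplication table of this basis depends only on the symplectic form, so the Skolem--Noether theorem gives conjugacy. Finally, a lift of an element centralizing $r(N)$ is an eigenvector for $N$, hence a multiple of a monomial.
\end{proof}

A symplectic action of $\Gamma_k$ on $N$ induces an action on $\cR$. Now take $N = J[2]$ with the Weil pairing, where $J$ is the Jacobian of a marked curve over $k$. Let $\Theta \subset J$ be the theta divisor of classes $[P_1+P_2-2P]$ with $P_1, P_2 \in C$. It is defined over $k$. Writing $\tau_a$ for translation by $a \in J(k)$, we put
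\[ \cL_a = \cO_J(\tau_a^*\Theta + [-1]^*\Theta). \]
This bundle defines twice the principal polarization, so the linear system $|\cL_a|$ is isomorphic to $\bbP^7_k$. The group $J[2]$ acts on it by translating divisors, and the commutator pairing is the Weil pairing \cite[\S 23]{Mum70}. We obtain $r_a \in \cR(k)$, well-defined up to $\PGL_8(k)$.

\begin{lemma}\label{lem_descent}
The map $a \mapsto r_a$ induces an injection $J(k)/2J(k) \hookrightarrow \PGL_8(k) \backslash \cR(k)$.
\end{lemma}
\begin{proof}
Let $a, a' \in J(k)$. By the theorem of the square, each $b \in J(k^s)$ with $2b = a'-a$ gives a $J[2]$-equivariant isomorphism of projective spaces $\tau_b^* : |\cL_a| \to |\cL_{a'}|$. By Lemma \ref{lem_svn}, every equivariant isomorphism arises from exactly one such $b$. This bijection commutes with $\Gamma_k$, so an equivariant isomorphism exists over $k$ if and only if $a'-a \in 2J(k)$.
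\end{proof}

\subsection{Invariant theory of a stable involution}\label{sec_involution}

Call a maximal torus $T \subset H_{k^s}$ \emph{inverted} if $\theta$ acts on it by inversion. An element of $T$ or $\Lie T$ is \emph{regular} if no root is trivial on it. We quote the following from Kostant--Rallis \cite{KR71} (for $V$) and Richardson \cite{Ric82} (for $Y$).

\begin{theorem}\label{thm_krr}
\begin{enumerate}
\item The inverted maximal tori form one $G(k^s)$-conjugacy class. If $T$ is one of them, then every element of the Weyl group of $(H,T)$ has a representative in $G(k^s)$.
\item The stable points of $Y$ are the regular elements of the inverted maximal tori. The stable points of $V$ are the regular elements of their Lie algebras.
\end{enumerate}
\end{theorem}

We will also use Steinberg's theorem that the fixed subgroup of a semisimple automorphism of $\widetilde H$ is connected \cite[Theorem 8.1]{Ste68}.

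By Cartan's classification \cite[Ch.~X]{Hel78}, $G$ is semisimple, of type $A_7$ if $n = 7$ and of type $C_4$ if $n = 6$. As $G$ is split, we may fix a $k$-isomorphism of $\widetilde G$ with $\SL_8$ or $\Sp_8$. This gives a homomorphism
\[ \rho : G \to \PGL_8 \]
over $k$. We also fix a non-trivial character of the centre $\mu_{9-n}$ of $\widetilde H$. It orients the root lattice of every maximal torus of $H$, compatibly with conjugation and with $\Gamma_k$. These choices are the `reference data' of \cite[\S 3.1]{Tho16}, and `canonical' means that nothing else is chosen.

\begin{lemma}\label{lem_h90}
The map $H^1(k,G) \to H^1(k,\PGL_8)$ has trivial kernel.
\end{lemma}
\begin{proof}
Write $G = \widetilde G/\mu_m$, where $\mu_m$ consists of scalar matrices. The boundary in $H^2(k,\mu_m)$ of a class in the kernel maps to zero in $H^2(k,\bbG_m)$. It is therefore zero, by Hilbert's Theorem 90. So the class comes from $H^1(k,\widetilde G)$, which is trivial for $\SL_8$ and $\Sp_8$.
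\end{proof}

\section{Orbits of a group with involution}\label{sec_orbits}

A point $v \in \Xs(k^s)$ has a period $(\Lambda_v,\chi_v)$. Here $\Lambda_v$ is the character lattice of the connected centralizer $T_v$ of $v$ in $H$, which is an inverted maximal torus, and $\chi_v(\lambda)$ is $\lambda(v)$ or $d\lambda(v)$.

Fix a period $(\Lambda,\chi)$ over $k$. Put $N = N_\Lambda$, and let $\cR$ be its set of Heisenberg actions. A \emph{framed point} is a pair $y = (v,\phi)$, where $v \in \Xs(k^s)$ and $\phi : (\Lambda,\chi) \to (\Lambda_v,\chi_v)$ is an isomorphism over $k^s$. The groups $G(k^s)$ and $\Gamma_k$ act on the set $\cF$ of framed points by transport of structure; for example, ${}^\sigma(v,\phi) = ({}^\sigma v, \sigma\phi\sigma^{-1})$. Each $y \in \cF$ defines an injective homomorphism $j_y : N \to T_v$, by the rule that the character $\phi(\mu)$ takes the value $(-1)^{\langle \lambda,\mu \rangle}$ on $j_y(\lambda)$.

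\begin{lemma}\label{lem_frames}
The set $\cF$ is a single $G(k^s)$-orbit, and the stabilizer of $y \in \cF$ is $j_y(N)$.
\end{lemma}
\begin{proof}
An inverted maximal torus $T$ and an oriented isometry $\phi : \Lambda \to X^*(T)$ determine a unique framed point, since $\chi\phi^{-1}$ is a regular element of $T$ or $\Lie T$. Every framed point arises in this way. As $W$ is the group of oriented isometries, Theorem \ref{thm_krr} shows that $G(k^s)$ is transitive on the pairs $(T,\phi)$. The stabilizer of $(T,\phi)$ is $T \cap G$.

We compute this group as in \cite[\S 2]{Tho13}. Let $\widetilde T$ be the preimage of $T$ in $\widetilde H$. By Steinberg's theorem the image of $\widetilde H^\theta$ in $H$ is $G$, so $T \cap G$ is the image of $\widetilde T^\theta = \widetilde T[2]$. This image is generated by the elements $\phi(\alpha)^\vee(-1) = j_y(\alpha)$, for $\alpha$ a root.
\end{proof}

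\begin{lemma}\label{lem_commutator}
For every $y \in \cF$, the homomorphism $r_y = \rho \circ j_y$ is a Heisenberg action.
\end{lemma}
\begin{proof}
Write the commutator pairing of $r_y$ as $(-1)^\beta$, where $\beta$ is an alternating $\bbF_2$-valued form on $\Lambda$. Since $W$ has representatives in $G$, the form $\beta$ is $W$-invariant. Invariance under the reflection in a root $\alpha$ says that
\[ \langle \alpha,\lambda \rangle \, \beta(\alpha,\mu) = \langle \alpha,\mu \rangle \, \beta(\alpha,\lambda) \qquad (\lambda,\mu \in \Lambda). \]
Taking $\langle \alpha,\lambda \rangle$ odd, we find that $\beta(\alpha,\cdot) = c_\alpha \langle \alpha,\cdot \rangle$ for some $c_\alpha \in \bbF_2$. The roots form one $W$-orbit and span $\Lambda$, so $\beta$ is either the symplectic form or zero.

Suppose that $\beta = 0$, and put $A = j_y(N)$. The preimage of $A$ in $\widetilde G$ is then a finite abelian group. It is diagonal in some basis, which can be chosen symplectic if $\widetilde G = \Sp_8$. Hence $A$ lies in a maximal torus of $G$, and $\frg^A \neq 0$. On the other hand, every root of $T_v$ is non-trivial on $A$, so $\frh^A = \Lie T_v$. This space meets $\frg$ trivially, because $\theta$ acts on it by $-1$. We have reached a contradiction.
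\end{proof}

\begin{proposition}\label{prop_main}
The map $y \mapsto r_y$ induces a bijection
\[ G(k) \backslash \cF(k) \longrightarrow \PGL_8(k) \backslash \cR(k). \]
\end{proposition}
\begin{proof}
The map commutes with $\Gamma_k$, and $r_{gy} = \rho(g) \cdot r_y$. By Lemmas \ref{lem_svn} and \ref{lem_frames}, $G(k^s)$ is transitive on $\cF$, and $\rho$ maps the stabilizer of $y$ bijectively onto that of $r_y$. It follows that:
\begin{itemize}
\item[$(*)$] if $y, y' \in \cF$ and $p \in \PGL_8(k^s)$ satisfy $p \cdot r_y = r_{y'}$, then there is a unique $g \in G(k^s)$ with $gy = y'$ and $\rho(g) = p$.
\end{itemize}
If $y$, $y'$ and $p$ are fixed by $\Gamma_k$, then so is $g$, by uniqueness. This proves injectivity.

Now let $r \in \cR(k)$. Choose any $y \in \cF$, and $p \in \PGL_8(k^s)$ with $p \cdot r_y = r$. For each $\sigma \in \Gamma_k$ we also have ${}^\sigma p \cdot r_{{}^\sigma y} = r$, so $(*)$ gives a unique $g_\sigma \in G(k^s)$ with
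\[ g_\sigma \cdot {}^\sigma y = y, \qquad \rho(g_\sigma) = p^{-1}\, {}^\sigma p. \]
By uniqueness, $\sigma \mapsto g_\sigma$ is a cocycle, and it is trivial on the open subgroup fixing $y$ and $p$. Its image in $\PGL_8$ is a coboundary, so Lemma \ref{lem_h90} gives $g \in G(k^s)$ with $g_\sigma = g^{-1}\, {}^\sigma g$. Then $gy$ and $p\rho(g)^{-1}$ are fixed by $\Gamma_k$, and $p\rho(g)^{-1} \cdot r_{gy} = r$.
\end{proof}

\section{Plane quartic curves}\label{sec_quartics}

We now attach a period to a marked curve. We use two standard facts about del Pezzo surfaces over $k^s$ \cite[Ch.~8]{Dol12}.
\begin{enumerate}
\item[(a)] The del Pezzo surfaces of degree 2 are the double covers $\pi : S \to \bbP^2$ branched along smooth quartics, $\pi$ being the anticanonical map. The covering involution $\iota$ satisfies $M + \iota^*M = (M \cdot K_S)K_S$ for all $M \in \Pic S$.
\item[(b)] The del Pezzo surfaces $Z$ of degree $9-n$ are the blow-ups of $\bbP^2$ in $n$ points in general position (distinct, no three on a line, no six on a conic). The lattice $\Lambda_Z = K_Z^\perp$, with the negative of the intersection form, has type $E_n$. Its Weyl group permutes simply transitively the presentations of $Z$ as a blow-up in $n$ ordered points. If $e_0$ is the class of a line and $e_1,\dots,e_n$ are the exceptional classes, then the roots are, up to sign,
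\[ e_i - e_j, \qquad e_0 - e_i - e_j - e_l, \qquad 2e_0 - e_{i_1} - \dots - e_{i_6}, \]
with distinct positive indices. The roots $e_i - e_{i+1}$ $(1 \leq i < n)$ and $e_0 - e_1 - e_2 - e_3$ form a basis.
\end{enumerate}
We orient $\Lambda_Z$ by the class of any $(-1)$-curve in $\Lambda_Z^\vee = \Pic Z/\bbZ K_Z$.

A \emph{triple} $(Z,D,\xi)$ consists of a del Pezzo surface $Z$ of degree $9-n$, an integral anticanonical curve $D$ with normalization $\widetilde D \cong \bbP^1$, and the following datum $\xi$. If $\bbG = \bbG_m$, then $D$ is nodal and $\xi$ is one of the two points $\xi, \xi' \in \widetilde D$ over the node. If $\bbG = \bbG_a$, then $D$ is cuspidal and $\xi$ is a non-zero tangent vector to $\widetilde D$ over the cusp.

A divisor of degree 0 on the smooth locus of $D$ is the divisor of a function $u$ on $\widetilde D$. Sending it to $u(\xi)/u(\xi')$, or to $(du/u)(\xi)$, gives the usual isomorphism $\Pic^0 D \cong \bbG$. Restriction of line bundles to $D$ therefore defines a homomorphism $\chi : \Lambda_Z \to \bbG(k^s)$.

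Given a marked curve $x$, let $\pi : S \to \bbP^2$ be the double cover branched along $C$. We obtain a triple as follows.

\subsubsection*{Cases $E_7$ and $\fre_7$}
Take $Z = S$ and $D = \pi^{-1}(\ell)$, which has a node or a cusp over $P$. In case $E_7$, let $\xi$ be either point over the node. In case $\fre_7$, the double cover $\widetilde D \to \ell$ is ramified over $P$, so it identifies $T_P\ell = T_PC$ with the tensor square of the tangent space of $\widetilde D$. Let $\xi$ be either square root of $t$.

\subsubsection*{Cases $E_6$ and $\fre_6$}
Here $\pi^{-1}(\ell)$ consists of two $(-1)$-curves, which cross over $P$ and $Q$ or are tangent over $P$. Call either of them $e$, and the other $f$. Let $Z$ be the contraction of $e$, and $D$ the image of $f$. Then $\widetilde D = f \cong \ell$, and we take $\xi = P$ or $\xi = t$.

\bigskip

In every case we have chosen between two options, and $\iota$ exchanges them. An isomorphism of marked curves has two lifts to the double covers, and exactly one of these respects the choices. So the triple is functorial in $x$, and so is the pair $(\Lambda_x,\chi_x) = (\Lambda_Z,\chi)$.

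If $x$ is defined over $k$, then there is a unique quadratic twist of $S$ on which the two options are defined over $k$. Using it, we get a canonical action of $\Gamma_k$ on $\Lambda_x$, by oriented isometries, for which $\chi_x$ is equivariant. Up to sign conventions, $\chi_x$ is the point called $\kappa_C$ in \cite{Tho16}.

\begin{proposition}[Looijenga]\label{prop_torelli}
Over $k^s$, the functor $x \mapsto (\Lambda_x,\chi_x)$ is an equivalence from the groupoid of marked curves to the groupoid of periods.
\end{proposition}
\begin{proof}
We first invert the passage from marked curves to triples. If $n = 7$, put $S = Z$; then $D = \pi^{-1}(\ell)$ for a line $\ell$. If $n = 6$, let $S$ be the blow-up of $Z$ at the singular point of $D$, with exceptional curve $e$, and let $f$ be the strict transform of $D$. The anticanonical divisor $e+f$ has degree 1 on $e$ and on $f$, and it meets every other curve because $D$ is ample. By Nakai's criterion $S$ is a del Pezzo surface of degree 2, and $e+f = \pi^{-1}(\ell)$ for a line $\ell$. In both cases let $C$ be the branch curve. The singularities of $\pi^{-1}(\ell)$ show that $\ell \cdot C$ has the required form, and $\xi$ gives back $P$ and $t$.

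Next consider a triple together with an oriented isometry $\Lambda_0 \to \Lambda_Z$, where $\Lambda_0$ is the standard lattice described in (b). The isometry amounts to a presentation of $Z$ as a blow-up, under which $D$ is the strict transform of a cubic smooth at the $n$ points. Our data are thus equivalent to a tuple $(D,\xi,p_1,\dots,p_n,L)$, where $L$ is a line bundle of degree 3 on $D$, and the $p_i$ are smooth points, in general position for the embedding given by $L$. The map $\chi$ is induced by $e_0 \mapsto L$, $e_i \mapsto p_i$. By the list of roots, general position means exactly that $\ker \chi$ contains no root.

The pair $(D,\xi)$ is unique up to isomorphism. Its automorphisms, the scalings of $\bbG_m$ or the translations of $\bbG_a$, act simply transitively on the smooth locus. So $(D,\xi,p_1)$ is unique up to unique isomorphism. Since the smooth locus is a torsor for $\Pic^0 D$, the remaining data $p_2,\dots,p_n,L$ correspond bijectively to the values of $\chi$ on the basis in (b).

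Hence every period $(\Lambda_0,\chi)$ comes from a triple with an isometry, and this is unique up to unique isomorphism. That is the assertion.
\end{proof}

For marked curves over $k$, the resulting bijections between sets of isomorphisms commute with $\Gamma_k$. So $k$-isomorphisms of marked curves correspond bijectively to $k$-isomorphisms of their periods.

\begin{proposition}\label{prop_torsion}
Restriction of line bundles to the ramification curve $C \subset S$ induces a symplectic isomorphism $N_{\Lambda_x} \cong J_x[2]$, compatible with $\Gamma_k$ and with isomorphisms of marked curves.
\end{proposition}
\begin{proof}
Since $\Pic S$ is unimodular, $\Lambda_S^\vee$ is its image under the orthogonal projection $M \mapsto (M - \iota^*M)/2$. The classes $M - \iota^*M$ are trivial on $C$, so restriction induces a map $N_{\Lambda_S} \to J_x[2]$. If $n = 6$, we compose it with the pullback $N_{\Lambda_x} = \Lambda_x/2\Lambda_x \to N_{\Lambda_S}$. The compatibilities are clear. As all these symplectic spaces have dimension 6, it is enough to show that $N_{\Lambda_S} \to J_x[2]$ preserves the forms.

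The classes $e_i - e_7$ $(1 \leq i \leq 6)$ have pairwise inner products 1 and Gram determinant 7, so they give a basis of $N_{\Lambda_S}$. By (a), $\vartheta_i = e_i|_C$ is an effective theta characteristic, and $h^0(\vartheta_i) = 1$ because $C$ is not hyperelliptic. By the Riemann--Mumford relation \cite{Mum71}, the Weil pairing of $\vartheta_i - \vartheta_7$ and $\vartheta_j - \vartheta_7$ is
\[ h^0(\vartheta_7) + h^0(\vartheta_i) + h^0(\vartheta_j) + h^0(\vartheta_i + \vartheta_j - \vartheta_7) \pmod 2. \]
It remains to see that the last term vanishes for $i \neq j$. Put $M = e_i + e_j - e_7$. Neither $M$ nor $K_S - M$ is effective, and $M$ has Euler characteristic 0 by Riemann--Roch. Thus $M$ has no cohomology. By Serre duality the same is true of $K_S - \iota^*M = M + 2K_S = M - C$, and hence of $M|_C$.
\end{proof}

\subsection{Construction of orbits}

Let $x$ be a marked curve over $k$. We apply \S\ref{sec_orbits} to its period, identifying $N$ with $J_x[2]$, and write $\cF_x$ for the set of framed points. By Lemma \ref{lem_frames}, the points of $\Xs$ with period isomorphic to $(\Lambda_x,\chi_x)$ form one geometric orbit $X_x$. We define $\eta_x$ to be the composite
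\begin{equation}\label{eqn_eta}
J_x(k)/2J_x(k) \hookrightarrow \PGL_8(k) \backslash \cR(k) \cong G(k) \backslash \cF_x(k) \to G(k) \backslash X_x(k).
\end{equation}
The first two maps come from Lemma \ref{lem_descent} and Proposition \ref{prop_main}, and the last forgets the framing. In other words, $\eta_x(a)$ is the orbit of a rational framed point whose stabilizer acts on $\bbP^7_k$ as $J_x[2]$ acts on $|\cL_a|$.

A $k$-isomorphism $\gamma : x \to x'$ preserves the theta divisors, so it carries $|\cL_a|$ to $|\cL_{\gamma a}|$. The maps in \eqref{eqn_eta} are therefore compatible with $a \mapsto \gamma a$, $r \mapsto r\gamma^{-1}$, $(v,\phi) \mapsto (v,\phi\gamma^{-1})$, and the identity of $X_x = X_{x'}$. In particular, $\eta_x(0)$ depends only on the class of $x$ in $\cS(k)$.

\begin{theorem}\label{thm_base}
The map $\cS(k) \to G(k) \backslash \Xs(k)$, $x \mapsto \eta_x(0)$, is injective. It is bijective if $k = k^s$.
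\end{theorem}
\begin{proof}
A point of $\eta_x(0)$ has period $k$-isomorphic to that of $x$, and so determines $x$ by Proposition \ref{prop_torelli}. If $k = k^s$, the same proposition shows that every stable point lies in some $X_x(k)$, which is the single orbit $\eta_x(0)$.
\end{proof}

\begin{theorem}\label{thm_descent}
The map $\eta_x$ is compatible with extension of $k$, and its non-empty fibres are the orbits of $\Aut_k(x)$. This group is trivial in cases $\fre_7$ and $\fre_6$. In cases $E_7$ and $E_6$ it is trivial when $\chi_x$ lies outside a proper closed subset of $\Hom(\Lambda_x,\bbG_m)$.
\end{theorem}
\begin{proof}
The property which defines $\eta_x(a)$ is preserved by field extension. Two rational framings of the same point differ by a $k$-automorphism of the period, that is, by an element of $\Aut_k(x)$. Hence the non-empty fibres of the last map in \eqref{eqn_eta} are the orbits of $\Aut_k(x)$. The preceding maps are injective and equivariant, so the same holds for $\eta_x$.

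Finally, $\Aut_{k^s}(x)$ is the stabilizer of $\chi_x$ in $W$. The Weyl group acts freely on the regular elements of a Cartan subalgebra, and faithfully on a maximal torus.
\end{proof}

This proves Theorems \ref{thm_one} and \ref{thm_two}. Note that if we keep the framing, then \eqref{eqn_eta} gives an injection $J_x(k)/2J_x(k) \hookrightarrow G(k) \backslash \cF_x(k)$ for every $x$ without exception.

\subsection{An example}\label{sec_example}

The proof of \cite[Theorem 3.6]{Tho16} identifies the stabilizer of a point of $X_x$ with $J_x[2]$. When $x$ has automorphisms, the stabilizer is larger. We show that the conclusion can then fail, however the map is defined.

\begin{proposition}
In each of the cases $E_7$ and $E_6$, there are a field $k \supset \bbC$ and a marked curve $x$ over $k$ with
\[ \#\bigl(J_x(k)/2J_x(k)\bigr) \geq 64, \qquad \#\bigl(G(k) \backslash X_x(k)\bigr) \leq 56. \]
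\end{proposition}
\begin{proof}
We begin over $\bbC$. Let $\zeta$ be a primitive cube root of unity, let $P = (1:0:0)$, and take the following smooth quartic $C$ and automorphism $\gamma$:
\[
\begin{array}{lll}
\text{Case } E_7: & z_1^4 + z_0^2z_1^2 + z_0^3z_2 - z_2^4 = 0, & \gamma = \mathrm{diag}(1,-1,1); \\[2pt]
\text{Case } E_6: & z_0^2z_1^2 + (z_0^3+z_1^3)z_2 + z_2^4 = 0, & \gamma = \mathrm{diag}(\zeta,\zeta^{-1},1).
\end{array}
\]
The tangent line at $P$ is $z_2 = 0$, so $x = (C,P)$ belongs to the stated case. Put $J = J_x$ and $d = 9-n$, and choose $v \in X_x(\bbC)$.

\emph{The stabilizer.} If $\tilde v \in \widetilde H$ lifts $v$, then $w \mapsto w(\tilde v)\tilde v^{-1}$ is a homomorphism from the stabilizer of $v$ in the Weyl group to the centre $\mu_d$. It is injective, because the centralizer of $\tilde v$ is connected by Steinberg's theorem. As $\gamma$ has order $d$, it generates $\Aut(x)$. By Lemma \ref{lem_frames}, the stabilizer $\Sigma$ of $v$ in $G$ is an extension
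\[ 1 \to J[2] \to \Sigma \to \langle \gamma \rangle \to 1, \]
in which $\gamma$ acts on $J[2]$ in the natural way.

The automorphism $\gamma$ has four fixed points on $C$ if $d = 2$, and two if $d = 3$. So the quotient map $q : C \to C'$ is a ramified cover, of prime degree, of a curve of genus 1. Then $q^*$ is injective on Jacobians, and dually $q_*$ is surjective on 2-torsion. Hence the endomorphism $\nu = \sum_{i=0}^{d-1} \gamma^i = q^*q_*$ of $J[2]$ has image of order 4. The group $J[2]^\gamma$ is the kernel of $\nu$ if $d = 2$ and its image if $d = 3$, so its order $m$ is 16 or 4 respectively.

Each conjugacy class of $\Sigma$ outside $J[2]$ has at least $64/m$ elements. The number of conjugacy classes of $\Sigma$ is therefore at most
\[ m + (64-m)/d + (d-1)m, \]
which equals 56 if $d = 2$ and 32 if $d = 3$.

\emph{The field.} Let $\Omega$ be an algebraic closure of the function field $\bbC(J^6)$, and let $(b_1,\dots,b_6) \in J(\Omega)^6$ be the generic point. Choose a basis $\omega_1,\dots,\omega_6$ of $J[2]$. Translation defines an involution of $\bbC(J^6)$ with $b_i \mapsto b_i + \omega_i$. Extend it to an automorphism $\sigma$ of $\Omega$, and let $k$ be the fixed field of $\sigma$.

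The points $2b_i$ lie in $J(k)$, and they are independent modulo $2J(k)$. Indeed, if $2\sum c_ib_i \in 2J(k)$ with $c_i \in \bbZ$, then $\sum c_ib_i \in J(k)$ because $J[2] \subset J(k)$, and so $\sum c_i\omega_i = 0$. This gives the first inequality.

Every point of $X_x(k)$ has the form $gv$ with $g \in G(\Omega)$, and then $g^{-1}\,{}^\sigma g \in \Sigma$. The conjugacy class of this element determines the $G(k)$-orbit. Indeed, $\sigma$ acts trivially on $\Sigma$, so if $g^{-1}\,{}^\sigma g = s^{-1}(g'^{-1}\,{}^\sigma g')s$ with $s \in \Sigma$, then $g'sg^{-1}$ lies in $G(k)$ and carries $gv$ to $g'v$. This gives the second inequality.
\end{proof}

\end{document}
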